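# Bi-Hermitian and generalized complex structures by elementary means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gualtieri's thesis leads up to the theorem that $\mathbb{CP}^2$ carries a Riemannian metric with exactly two distinct orthogonal complex structures of equal orientation. We prove this from a closed formula for the metric and the two structures, with no deformation theory, reduction or extension across a divisor. We also give short proofs of the generalized Darboux theorem and of the equivalence between generalized Kähler and bi-Hermitian geometry.

## 1 Introduction

The thesis [G1] announces four theorems: a Darboux theorem, a Kuranishi deformation theorem, the equivalence of generalized Kähler with bi-Hermitian geometry, and the solution of a problem of Apostolov, Gauduchon and Grantcharov [AGG]. The last is derived there from the preceding two, and we take it as the main theorem. As in [G1], complex structures $I,I'$ are *distinct* if $I\ne\pm I'$ at some point.

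**Main theorem.** *Some Riemannian metric on $\mathbb{CP}^2$ admits exactly two distinct orthogonal complex structures inducing the same orientation.*

Several constructions are now known. Hitchin solved the $SU(2)$-invariant equations [H1], Lin and Tolman used generalized Kähler reduction [LT], and Wang classified the toric structures of symplectic type [Wa]. The shortest earlier proof we know is Hitchin's second one [H2], recast in [G4], which builds on an idea of Joyce. It flows the complex structure by a singular Hamiltonian and recovers a metric from three symplectic forms by a theorem of [AGG]. One then checks that everything extends across an anticanonical curve and is positive for small time. A theorem of Pontecorvo [P] excludes a third complex structure.

Section 2 contains our entire proof. Both complex structures are pullbacks of the standard one by explicit diffeomorphisms, so smoothness and integrability are automatic. One identity in linear algebra supplies their common metric. To exclude a third structure, we need only the curvature of the Fubini–Study metric at one point.

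The metric itself is not new. In action-angle coordinates it is one of Wang's "symmetric" toric structures, and our shears $1\pm N$ correspond to his changes of flat connection, for which he also gives a global description. The formula $g(v,v)=\omega(v,J_\pm v)$ is standard for structures of symplectic type [G4, Wa]. Counting complex structures by the roots of a quartic is the method of Salamon [S] and Pontecorvo [P]. Our contribution is a direct argument that needs none of this theory.

The remaining sections treat two further theorems of [G1]. After recalling two properties of the Courant bracket in Section 3, we prove the generalized Darboux theorem in Section 4. The proof in [G1, G2] splits forms by tri-degree and solves a coupled system to make the $B$-field both real and closed. We instead make a *primitive* real, which is linear algebra.

Section 5 proves the equivalence theorem, including the twist and the Bismut connections, and applies it to our metric. That proof is a condensation of arguments of Gualtieri [G3] and Hitchin [H3], and we claim no new idea in it. The Kuranishi theorem is neither used nor reproved.

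## 2 A bi-Hermitian structure on $\mathbb{CP}^2$

We first describe the structure on a vector space, then place it on the manifold, and finally count complex structures.

### 2.1 The algebraic structure

Consider a Hermitian vector space with metric $g_0$, norm $|\cdot|$, complex structure $J$ and 2-form $\omega=g_0(J\cdot,\cdot)$, so that $g_0(u,v)=\omega(u,Jv)$. Let $X_1,X_2$ be vectors with
$$\omega(X_1,X_2)=0,\qquad |X_1|,|X_2|\le\tfrac12. \tag{2.1}$$
Fix $0<t\le1$ and put
$$Nv=t\big(\omega(X_2,v)X_1-\omega(X_1,v)X_2\big).$$
Then $|Nv|\le\frac12|v|$. Since $NX_j=0$, we have $N^2=0$, so $1+N$ and $1-N$ are mutually inverse. The expression $\omega(Nu,v)$ is skew in $u,v$, so $\omega(Nu,v)=\omega(u,Nv)$. Define
$$J_\pm=(1\mp N)J(1\pm N),\qquad g(u,v)=g_0(u,v)-g_0(Nu,Nv). \tag{2.2}$$

**Lemma 2.1.** *The form $g$ is positive definite, and $J_\pm$ are $g$-orthogonal complex structures. If $X_1,X_2$ are linearly independent, then no two of $J_+,-J_+,J_-,-J_-$ are equal.*

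*Proof.* Positivity follows from $|Nv|\le\frac12|v|$, and $J_\pm$ are conjugates of $J$. Moving $1\mp N$ across $\omega$ gives
$$\omega(u,J_\pm v)=g_0(u\mp Nu,\;v\pm Nv). \tag{2.3}$$
Hence $\omega(v,J_\pm v)=|v|^2-|Nv|^2=g(v,v)$ for both signs. The left side is unchanged when $v$ is replaced by $J_\pm v$, which proves orthogonality. The same identity shows that $J_+\ne-J_-$. Finally,
$$(J_--J_+)X_1=2NJX_1=2t\big(g_0(X_1,X_2)X_1-|X_1|^2X_2\big),$$
which is nonzero when $X_1,X_2$ are independent. ∎

### 2.2 Integrability

Now let $(g_0,J,\omega)$ be the Fubini–Study structure of holomorphic sectional curvature $4$ on $\mathbb{CP}^2$. For $j=1,2$, let $X_j$ generate the rotation $z_j\mapsto e^{i\theta}z_j$. With $m_j=|z_j|^2/(|z_0|^2+|z_1|^2+|z_2|^2)$ and $\mu_j=-m_j/2$, we have the usual formulae
$$i_{X_j}\omega=d\mu_j,\qquad |X_j|^2=m_j(1-m_j)\le\tfrac14 .$$
The $\mu_j$ are invariant under both rotations, so $\omega(X_1,X_2)=0$ and (2.1) holds everywhere.

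Thus (2.2) defines real-analytic tensors $g,J_\pm$ on all of $\mathbb{CP}^2$. The fields $X_1,X_2$ are independent on the connected dense open set $U=\{z_0z_1z_2\ne0\}$.

**Proposition 2.2.** *The structures $J_\pm$ are integrable and induce the standard orientation.*

*Proof.* By the invariance of the $\mu_j$, the maps
$$\varphi_s[z_0:z_1:z_2]=[z_0:e^{is\mu_2}z_1:e^{-is\mu_1}z_2]$$
form a one-parameter group of diffeomorphisms. Given $p$, let $\tau$ be the rotation obtained from $\varphi_{\pm t}$ by freezing $\mu_1,\mu_2$ at their values at $p$. By the chain rule, for $v$ tangent at $p$,
$$d\varphi_{\pm t}(v)=d\tau\big(v\pm t\,d\mu_2(v)X_1\mp t\,d\mu_1(v)X_2\big)=d\tau\,(1\pm N)v.$$
Since $\tau$ is holomorphic, $J_\pm=\varphi_{\pm t}^*J$. This proves integrability. The orientation is standard because $\varphi_{\pm t}$ is isotopic to the identity. ∎

### 2.3 The number of complex structures

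Let $\nabla$ and $R$ be the Levi-Civita connection and curvature of $g$. All tensors are extended complex-multilinearly.

**Lemma 2.3.** *If $I$ is an integrable orthogonal complex structure, then $g(R(X,Y)Y,X)=0$ for all $X,Y\in T^{1,0}_I$.*

*Proof.* The bundle $T_I^{1,0}$ is involutive and equals its own $g$-orthogonal complement. For sections $X,Y,Z$ of it, every term in Koszul's formula for $g(\nabla_XY,Z)$ therefore vanishes. So $\nabla_XY$ is again a section of $T^{1,0}_I$, and hence so is $R(X,Y)Y$. ∎

**Theorem 2.4.** *The integrable $g$-orthogonal complex structures on $\mathbb{CP}^2$ with the standard orientation are precisely $\pm J_+$ and $\pm J_-$.*

*Proof.* These four qualify by Lemma 2.1 and Proposition 2.2, since a change of sign preserves orientation in complex dimension two.

Work on the chart $\mathbb C^2=\{z_0=1\}$. Gram–Schmidt applied to the fields $(1-N)\partial/\partial z_j$ gives a real-analytic frame $e_1,e_2$ of $T^{1,0}_{J_+}$ with $g(e_i,\bar e_j)=\delta_{ij}$. In dimension four, the complex null planes at a point $p$ form two projective lines, one for each orientation. The $(1,0)$-spaces of the positively oriented orthogonal complex structures at $p$ are thus the planes spanned by
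$$X=\lambda e_1+\nu\bar e_2,\qquad Y=\lambda e_2-\nu\bar e_1,\qquad[\lambda:\nu]\in\mathbb{CP}^1 .$$
The function
$$q_p(\lambda,\nu)=g(R(X,Y)Y,X)$$
is a binary quartic whose coefficients are real-analytic in $p$.

Both $X_j$ vanish at the origin, so $N=O(|z|^2)$ and $g=g_0+O(|z|^4)$. At the origin, therefore, $J_+=J$ and $R$ is the Fubini–Study curvature:
$$q_0=g_0(X,X)g_0(Y,Y)-g_0(X,Y)^2+3\,\omega(X,Y)^2=3(-2i\lambda\nu)^2\not\equiv0 .$$
By analyticity, $q_p\not\equiv0$ for a dense set of $p\in U$. At such a point $q_p$ has at most four roots in $\mathbb{CP}^1$. By Lemmas 2.1 and 2.3, the structures $\pm J_+,\pm J_-$ account for all of them.

Let $I$ be any structure as in the statement. By Lemma 2.3 it agrees with one of these four at each point of that dense set, and so, by continuity, at each point of $U$. The four loci of agreement are disjoint and closed in the connected set $U$, so one of them is all of $U$. As $U$ is dense, $I$ equals one of the four everywhere. ∎

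Since $J_+\ne\pm J_-$ on $U$, this proves the main theorem.

## 3 The Courant bracket

For the rest of the paper, $T$ is the tangent bundle of a $2n$-manifold and $H$ is a closed real 3-form. For sections $A=X+\xi$ and $B=Y+\eta$ of $(T\oplus T^*)\otimes\mathbb C$, set
$$\langle A,B\rangle=\tfrac12(\xi(Y)+\eta(X)),\qquad [A,B]=[X,Y]+\mathcal L_X\eta-i_Yd\xi+i_Yi_XH .$$
On sections of an isotropic sub-bundle this agrees with the skew-symmetric Courant bracket.

A *generalized almost complex structure* is an orthogonal complex structure on $T\oplus T^*$. It is determined by its $+i$-eigenbundle $L$, which is maximal isotropic with $L\cap\bar L=0$. It is *integrable* when $L$ is involutive.

We need two facts. First, for a complex 2-form $c$ write $e^c(X+\xi)=X+\xi+i_Xc$. Cartan's formula gives $\mathcal L_Xi_Yc-i_Ydi_Xc=i_{[X,Y]}c+i_Yi_Xdc$, that is,
$$[e^cA,e^cB]=e^c[A,B]+i_Yi_Xdc. \tag{3.1}$$

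Second, the definition gives $[A,A]=d\langle A,A\rangle$ and $2\langle[A,B],B\rangle=X\langle B,B\rangle$. Hence the expression
$$\langle[A,B],C\rangle \tag{3.2}$$
is alternating on sections of an isotropic sub-bundle. A maximal isotropic sub-bundle is its own orthogonal complement, so it is involutive exactly when (3.2) vanishes on its sections.

## 4 The generalized Darboux theorem

In this section $H=0$. Let $L$ be integrable, and let $p$ be a *regular point of type $k$*. This means that the projection $E\subset T\otimes\mathbb C$ of $L$ has constant codimension $k$ near $p$. We shrink neighbourhoods of $p$ freely, and use three classical local results, all of which the proof in [G1] also uses.

* **Complex Frobenius theorem** [N]. If $E$ is involutive of codimension $k$ and $E+\bar E=T\otimes\mathbb C$, there are coordinates $(x,z)\in\mathbb R^{2n-2k}\times\mathbb C^k$ in which $dz_1,\dots,dz_k$ span $\operatorname{Ann}E$.
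* **Darboux theorem with parameters** (see [We]). A smooth family of symplectic forms on the leaves $z=\text{const}$ becomes $\omega_0=\sum dx_{2j-1}\wedge dx_{2j}$ after a change of coordinates fixing $z$.
* **Dolbeault lemma.** A $\bar\partial$-closed $(0,2)$-form on a polydisc is $\bar\partial$-exact.

Since $L\cap(T^*\otimes\mathbb C)=\operatorname{Ann}E$, the rule $X\mapsto\xi|_E$ for $X+\xi\in L$ defines a smooth skew form on $E$. Extending it to a complex 2-form $c$, we have
$$L=e^c(E\oplus\operatorname{Ann}E),$$
where only $c|_E$ matters.

Projecting the bracket shows that $E$ is involutive. For sections $X,Y,Z$ of $E$, formula (3.1) gives
$$dc(X,Y,Z)=2\langle[e^cX,e^cY],e^cZ\rangle=0.$$
Also $E+\bar E=T\otimes\mathbb C$, because $L\oplus\bar L$ is the whole bundle. We may therefore choose coordinates $(x,z)$ as above.

Write $\equiv$ for equality of forms on $E$, that is, congruence modulo the differential ideal generated by the $dz_j$. Thus $dc\equiv0$.

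**Lemma 4.1.** *A complex 1-form that is real on the leaves is congruent to a real 1-form. The same holds for a single covector.*

*Proof.* It is congruent to $\sum a_i\,dx_i+\sum b_j\,d\bar z_j$ with $a_i$ real. Add $\sum\bar b_j\,dz_j$. ∎

**Theorem 4.2 (Generalized Darboux theorem).** *Near a regular point of type $k$, a diffeomorphism and a $B$-field transformation identify $L$ with the product of an open set in $\mathbb C^k$ and an open set in $(\mathbb R^{2n-2k},\omega_0)$.*

*Proof.* The form $-\operatorname{Im}c$ is closed on each leaf, since $dc\equiv0$. It is also nondegenerate there. Indeed, if a real leaf vector $X$ lies in its kernel, Lemma 4.1 gives a real covector $\xi\equiv i_Xc$, and then $X+\xi\in L\cap\bar L=0$.

By the Darboux theorem with parameters, we may assume that $a=c+i\omega_0$ is real on the leaves. We still have $da\equiv0$.

Work on a ball times a polydisc centred at $p$. Let $r_s(x,z)=(sx,z)$ and $V=\sum x_i\,\partial/\partial x_i$. The homotopy formula reads
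$$a=dKa+Kda+r_0^*a,\qquad K=\int_0^1r_s^*\,i_V\,\frac{ds}{s}.$$
Both $K$ and $r_0^*$ preserve the ideal, since $r_s^*dz_j=dz_j$ and $i_Vdz_j=0$. Hence $Kda\equiv0$ and $d(r_0^*a)\equiv0$. So $r_0^*a$ is a form in $z$ alone whose $(0,2)$-part is $\bar\partial$-closed. By the Dolbeault lemma, $r_0^*a\equiv d\gamma$ for a $(0,1)$-form $\gamma$ in $z$ alone. Therefore
$$a\equiv d(Ka+\gamma).$$

On each leaf $\gamma$ vanishes, and $Ka$ is real because the homotopy preserves the leaves. Lemma 4.1 gives a real 1-form $\xi\equiv Ka+\gamma$. Thus $c\equiv d\xi-i\omega_0$, and
$$L=e^{d\xi}\,e^{-i\omega_0}(E\oplus\operatorname{Ann}E).$$
This is the transform of the standard product structure by the real closed form $d\xi$. ∎

**Remark 4.3.** The theorem also follows from the more general splitting theorem of [AB], together with the classification of structures of complex type. Our homotopy is an elementary instance of the Euler-like flows by which [BLM] prove such splitting theorems.

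## 5 Generalized Kähler geometry

### 5.1 The bi-Hermitian data

An *almost generalized Kähler structure* is a commuting pair $\mathcal J_1,\mathcal J_2$ of generalized almost complex structures for which $G=-\mathcal J_1\mathcal J_2$ is positive definite.

The $\pm1$-eigenbundles of $G$ are definite and mutually orthogonal. They therefore consist of the elements
$$X^\pm=X+(b\pm g)(X,\cdot),\qquad X\in T,$$
for a Riemannian metric $g$ and a 2-form $b$. On these bundles $\mathcal J_2=\pm\mathcal J_1$, and $\mathcal J_1X^\pm=(J_\pm X)^\pm$ for $g$-orthogonal almost complex structures $J_\pm$. Conversely, any such $(g,b,J_\pm)$ defines a pair by these formulae.

With $\ell_\pm=\{X^\pm:X\in T^{1,0}_\pm\}$, the $+i$-eigenbundles are
$$L_1=\ell_+\oplus\ell_-,\qquad L_2=\ell_+\oplus\bar\ell_- .$$
Put $h=H+db$, $\omega_\pm=g(J_\pm\cdot,\cdot)$ and $d^c_\pm=i(\bar\partial_\pm-\partial_\pm)$. Define metric connections by
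$$g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12h(X,Y,Z).$$

### 5.2 Integrability

**Theorem 5.1.** *The following are equivalent.*

1. *$\mathcal J_1$ and $\mathcal J_2$ are integrable.*
2. *$\ell_+$ and $\ell_-$ are involutive.*
3. *$J_\pm$ are integrable and $d^c_-\omega_-=-d^c_+\omega_+=h$.*
4. *$\nabla^\pm J_\pm=0$, and $h$ has type $(2,1)+(1,2)$ for both $J_\pm$.*

*Proof.* (1)⇔(2). One direction follows from $\ell_+=L_1\cap L_2$ and $\ell_-=L_1\cap\bar L_2$. Conversely, under (2) each $L_j$ is a sum of two involutive summands. Of any three sections of these summands, two lie in the same one. So the alternating expression (3.2) vanishes on $L_j$.

For the other equivalences, let $X,Y$ be sections of $T^{1,0}_\pm$. The difference
$$\theta_\pm=[X^\pm,Y^\pm]-[X,Y]^\pm$$
is a 1-form. Hence $\ell_\pm$ is involutive exactly when $J_\pm$ is integrable and $\theta_\pm=0$ for all such $X,Y$. We compute $\theta_\pm$ in two ways.

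(2)⇔(3). On $T^{1,0}_\pm$ we have $X^\pm=e^{b\mp i\omega_\pm}X$. For integrable $J_\pm$, formula (3.1) then gives
$$\theta_\pm=i_Yi_X(h\mp i\,d\omega_\pm).$$
This vanishes for all $X,Y$ exactly when $h^{3,0}=0$ and $h^{2,1}=\pm i\,\partial_\pm\omega_\pm$. As $h$ is real, the condition is $h=\mp d^c_\pm\omega_\pm$.

(2)⇔(4). Since $\nabla$ is metric and torsion-free,
$$\big(\mathcal L_X(gY)-i_Yd(gX)\big)(Z)=g([X,Y],Z)+2g(\nabla_ZX,Y).$$
Together with (3.1) for $c=b$, this gives
$$\theta_\pm(Z)=\pm2g(\nabla^\pm_ZX,Y).$$
This vanishes for all $X,Y,Z$ exactly when $\nabla^\pm$ preserves $T^{1,0}_\pm$, that is, when $\nabla^\pm J_\pm=0$. The torsion of $\nabla^\pm$ is $\pm g^{-1}h$, so in that case
$$g([X,Y],Z)=\mp h(X,Y,Z)$$
for $X,Y,Z$ of type $(1,0)$. Thus $J_\pm$ is then integrable exactly when $h^{3,0}=0$. ∎

### 5.3 The projective plane again

The example in [G1] is a generalized Kähler deformation of a Kähler structure in which the symplectic structure stays fixed. Ours has this property too.

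**Example 5.2.** Take $g,J_\pm$ from (2.2), let $H=0$, and set
$$b(u,v)=g_0(Nu,v)-g_0(u,Nv).$$
Then (2.3) reads $\omega(u,J_\pm v)=(g\pm b)(v,u)$. Substituting $v\in T^{1,0}_+$ and $v\in T^{0,1}_-$ gives
$$\ell_+=e^{-i\omega}\,T^{1,0}_+,\qquad\bar\ell_-=e^{-i\omega}\,T^{0,1}_- .$$
Both are involutive by (3.1) and Proposition 2.2, since $d\omega=0$. By Theorem 5.1 the structure is generalized Kähler.

Comparing ranks gives $L_2=e^{-i\omega}(T\otimes\mathbb C)$, so $\mathcal J_2$ is the Fubini–Study symplectic structure for every $t$. As $t\to0$, the pair tends to the Fubini–Study Kähler structure.
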